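\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{indentfirst}
\usepackage{amsmath}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}[Theorem]{Claim}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\NN}{\mathcal{N}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Surfaces with $p_g=q=1$ and bicanonical degree $>2$]{Surfaces with $p_g=q=1$ and bicanonical maps of degree greater than two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract} We determine all minimal surfaces of general type with $p_g=q=1$ and $K^2\geq 3$ whose bicanonical map has degree greater than 2. There are none with $K^2\geq 6$; the case $K^2=6$ confirms a guess of L.~Zhang. For $3\leq K^2\leq 5$ the map is a bidouble cover of a del Pezzo surface, and the surfaces fill exactly four connected components of the moduli space.

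\section{Introduction}
A surface of general type whose bicanonical map has degree 2 carries an involution, and it can be classified through the quotient. When the degree is larger, no automorphism is given in advance. Bounding the degree is therefore the first step in the study of non-birational bicanonical maps. The general theory is due to Reider \cite{Re} and Xiao \cite{X}, and \cite{BCP} is a survey. The difficult cases have $\chi=1$.

For $p_g=q=0$, Mendes Lopes and Pardini showed that the degree is at most 2 when $K^2\geq 7$ (cf. \cite{MP}). This cannot be improved, because the Burniat surfaces with $K^2=6$ have bicanonical maps of degree 4.

For $p_g=q=1$ one has $2\leq K^2\leq 9$. If $K^2=2$, the bicanonical map is a cover of $\PP^2$ of degree 8 and the Albanese fibration has genus 2 (cf. \cite{Cat1}). If $K^2=9$, the map is birational (cf. \cite[Section 3]{Ri1}). For $K^2\geq 5$ and surfaces without genus 2 fibration, Xiao reduced the possible degrees to $1,2,4$ (cf. \cite[Proposition 5]{X}). Degree 4 was excluded for $K^2=8$ by Borrelli \cite{Bor2} and for $K^2=7$ by Zhang \cite{Zh}. Zhang also described the surfaces with $K^2=7$ and degree 2 as double covers of a Kummer surface or of the plane, and Rito later showed that the Kummer case occurs (cf. \cite{Ri2}). In \cite{Zh} it is guessed that the degree is at most 2 for $K^2=6$ as well, a case which the method of that paper does not reach. Degree 4 with $K^2=6$ also remains as a possibility in \cite[Theorem 1]{Ri1}. Here we settle the problem for every value of $K^2$.

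\begin{Theorem}\label{main}
Let $S$ be a smooth minimal surface of general type with $p_g(S)=q(S)=1$ and $K_S^2=n\geq 3$, and let $d$ be the degree of its bicanonical map. If $n\geq 6$, then $d\leq 2$.

If $d>2$, then $d=4$, the Albanese fibration of $S$ has genus 2, and the bicanonical map presents the canonical model of $S$ as a bidouble cover of a del Pezzo surface $\Sigma$ of degree $n$. With $H=-K_\Sigma$, the building data $D_i,L_i$ satisfy
\[
D_2\in|3H-(n-1)f|,\quad L_1=H+\ell,\quad L_2=2f-\sum_{j=1}^{5-n}m_j,\quad L_3=3H-L_1-L_2,
\]
where $\Sigma$, $f$, $\ell$, $m_j$, $D_1$, $D_3$ are as in one of the following cases.
\begin{enumerate}
\item[$(I_n)$] $n=3,4$ or $5$. Take points $p_0,\dots,p_3\in\PP^2$ in general position, and let $T_i$ be the line $p_0p_i$. Blow up the four points and, for $1\leq j\leq 5-n$, the point infinitely near to $p_j$ on $T_j$. The surface $\Sigma$ is the anticanonical model of the result. The pencil $|f|$ is given by the lines through $p_0$, the curve $\ell$ lies over $p_0$, and $2m_j$ is the member of $|f|$ given by $T_j$. Moreover
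\[
D_1=\sum_{i=6-n}^{3}T_i,\qquad D_3=T+\sum_{i=6-n}^{3}E_i,
\]
where $T_i$ now denotes the strict transform, $E_i$ is the exceptional curve over $p_i$, and $T\in|f|$ is smooth.
\item[$(II)$] $n=4$. The surface $\Sigma$ is a double cover of $\PP^1_x\times\PP^1_y$ branched along a reduced curve $\{x_0y_0\gamma=0\}$, where $\gamma$ has bidegree $(1,1)$. The curves $\{x_0=0\}$ and $\{y_0=0\}$ pull back to $2m_1$ and $2\ell$, and $f\equiv 2m_1$. Moreover $D_1\in|f|$ and $D_3\in|2f|$.
\end{enumerate}
Conversely, if $D_1+D_2+D_3$ is reduced and the cover has at most rational double points, then its minimal resolution is a minimal surface of general type with $p_g=q=1$, $K^2=n$ and $d=4$.
\end{Theorem}

\begin{Theorem}\label{moduli}
The surfaces of types $(I_3)$, $(I_4)$, $(I_5)$, $(II)$ exist and form four distinct connected components of the moduli space of surfaces of general type. These components are irreducible and unirational, of dimensions $5,4,3,5$ respectively. In particular, for $p_g=q=1$ the condition $d>2$ is invariant under deformation.
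\end{Theorem}

Theorem \ref{main} allows us to apply the known results on involutions with no assumption on the degree. The alternative found in \cite{Zh} for $K^2=7$ then extends to all $K^2$.

\begin{Corollary}\label{cor}
Let $S$ be a minimal surface of general type with $p_g=q=1$, with no genus 2 fibration and with non-birational bicanonical map. Then the map has degree 2. Either its image is birational to a $K3$ surface, or $S$ is the minimal model of a Du Val double plane in the sense of \cite{Bor1}.
\end{Corollary}

\begin{Remark}
Degree 2 occurs for $K^2=6,7,8$ (cf. \cite{Ri1}, \cite{Ri2}, \cite{Pol}). So the maximum of $d$ for $K^2=2,3,\dots,9$ is $8,4,4,4,2,2,2,1$.

The families in Theorem \ref{moduli} are not new; the point is that there are no others. Examples with $d=4$ and $K^2=3,4,5$ are due to Catanese (cf. \cite{Cat2} and \cite[Remark 2]{Ri1}), and Ling proved that those with $K^2=5$ give a connected component (cf. \cite{Li}). In types $(I_4)$ and $(II)$ one recognizes Pignatelli's families $\mathcal{M}_{i,3}$ and $\mathcal{M}_{2,3}$, which he showed to be irreducible components (cf. \cite{Pig}). The moduli space for $K^2=3$ was described in \cite{CP}.
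\end{Remark}

Section \ref{bt} collects preliminary material. In Section \ref{degree} we show that $d>2$ forces $d=4$ and $n\leq 5$. Section \ref{deq4} classifies the surfaces with $d=4$, and Section \ref{exist} treats their existence and moduli.

Like \cite{Zh}, we start from the fact that twice the canonical curve is the pull-back of a hyperplane section. We use it in a different way. The trace zero part of the direct image of the canonical sheaf has rank 3 and carries a cubic form, and the canonical section is a singular point of this cubic. That forces the sheaf to split, which produces an irregular intermediate double cover. We then apply de Franchis' argument, as in \cite{MP}. The description of a finite cover by its trace zero sheaf follows \cite{CE}.

\textbf{Notations and conventions:} The ground field is $\mathbb{C}$. Linear and numerical equivalence are written $\equiv$ and $\equiv_{num}$. On a normal surface, divisors are Weil divisors, $\OO(D)$ is the associated reflexive sheaf, and intersection numbers may be rational. A del Pezzo surface is a surface with at most rational double points on which $H=-K$ is ample. The degree of a divisor $D$ on it is $DH$, and lines and conics are curves of degree 1 and 2. The letters $i,j,k$ occurring together in a formula for a bidouble cover denote a permutation of $1,2,3$.

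\section{Basic tools}\label{bt}

\subsection{Bidouble cover formula}
Let $\Sigma$ be a normal surface. Let $D_i=\{\delta_i=0\}$, $i=1,2,3$, be effective divisors with reduced sum $D$, and let $L_i$ be divisors with $L_j+L_k\equiv L_i+D_i$. The rules $w_i^2=\delta_j\delta_k$ and $w_jw_k=\delta_iw_i$, for local generators $w_i$ of $\OO(-L_i)$, define a normal $\mathbb{Z}_2^2$-cover $\phi:X\to\Sigma$ (cf. \cite{Cat2}, \cite{Par1}). It satisfies
\begin{equation}\label{tool}
\begin{split}
\phi_*\OO_X&=\OO_\Sigma\oplus\bigoplus_i\OO(-L_i),\\
\phi_*\omega_X&=\omega_\Sigma\oplus\bigoplus_i\OO(K_\Sigma+L_i),\\
2K_X&\equiv\phi^*(2K_\Sigma+D).
\end{split}
\end{equation}
If $\Sigma$ has at most rational double points, the $D_i$ are smooth, and $D$ is a normal crossing divisor in the smooth locus of $\Sigma$, then $X$ has at most rational double points.

\subsection{Known results on irregular surfaces}

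\begin{Proposition}\label{known}
Let $S$ be a minimal surface of general type with $p_g=q=1$, and let $a:S\to E$ be its Albanese fibration.
\begin{enumerate}
\item[(i)] $|2K_S|$ has no base points (\cite{Re}, \cite{Fr}, \cite{CC}).
\item[(ii)] For general $\eta\in\Pic^0(S)$ the system $|K_S+\eta|$ consists of one curve $Z+N_\eta$, where $Z$ does not depend on $\eta$ and $N_\eta$ is reduced and irreducible (\cite{CC}, in particular Lemma 3.1).
\item[(iii)] The bundle $a_*\omega_S$ is semipositive of degree 1. Its rank and the number of its indecomposable summands are invariant under deformation (\cite{CC}).
\item[(iv)] For $K_S^2=3$ the moduli space has four connected components, each irreducible of dimension 5 (\cite{CP}).
\end{enumerate}
\end{Proposition}

\begin{Proposition}\label{ineq}
Let $S$ be a minimal irregular surface of general type.
\begin{enumerate}
\item[(i)] $K_S^2\geq 2p_g(S)$ (\cite{De}).
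\item[(ii)] If the Albanese image is a curve of genus $\geq 2$, then $K_S^2\geq 8$ (Arakelov's inequality, see the appendix to \cite{De}). If it is a surface, then $K_S^2\geq 4\chi(\OO_S)$ (\cite{Par2}).
\item[(iii)] If $p_g=q=3$ and $K_S^2=6$, then $S$ is the symmetric square of a curve of genus 3 (\cite{CCM}, \cite{HP}).
\end{enumerate}
\end{Proposition}

\begin{Proposition}[cf. {\cite[Section 4]{CP}}]\label{genus2}
Let $X$ be the canonical model of a surface of general type, with a genus 2 fibration $a:X\to E$ over an elliptic curve. Let $Y$ be the quotient by the hyperelliptic involution and $B\subset Y$ the branch curve. Then $Y$ has at most rational double points and embeds as a conic bundle in $\PP(a_*\omega_X^2)$. Moreover $\OO_Y(1)=\OO(2K_Y+B)$ and $H^0(X,2K_X)=H^0(Y,\OO_Y(1))$.
\end{Proposition}

\subsection{Divisors on del Pezzo surfaces}
For a divisor $D$ on a surface $X$ with rational double points, the Riemann--Roch formula reads
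\begin{equation}\label{RR}
\chi(\OO(D))=\chi(\OO_X)+\tfrac12D(D-K_X)-\sum_{p\in\operatorname{Sing}X}c_p(D).
\end{equation}
Here $c_p(D)\geq 0$, with $c_p(D)\leq\frac14$ at an $A_1$-point and $c_p(D)\leq\frac13$ at an $A_2$-point (cf. \cite[Section 9]{Reid}).

We use the following standard facts (cf. \cite[Chapter 8]{Dol}). A del Pezzo surface has degree at most 9, with equality only for $\PP^2$. In degree $\geq 3$ the divisor $H$ is very ample. In degree $\geq 6$ there are at most two singular points, each of type $A_1$ or $A_2$. Note also that a connected normal cover of a del Pezzo surface which is \'etale in codimension 1 is again a del Pezzo surface.

\begin{Lemma}\label{dp}
Let $\Sigma$ be a del Pezzo surface of degree at least 3.
\begin{enumerate}
\item[(i)] Every reflexive sheaf $\mathcal{G}$ satisfies $\chi(\mathcal{G})-\chi(\mathcal{G}^\vee)=c_1(\mathcal{G})H$.
\item[(ii)] An irreducible curve $C$ has $C^2\geq-1$, with equality only if $C$ is a line in the smooth locus. A line does not move in a linear system.
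\item[(iii)] If $PH=1$ and a positive multiple of $P$ is effective, then $P^2\geq-1$.
\item[(iv)] If $D$ is effective and reduced, $C$ is irreducible and $DC\leq-1$, then $C\subset D$ and $C$ lies in the smooth locus.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) Serre duality gives $\chi(\mathcal{G}^\vee)=\chi(\mathcal{G}(-H))$. Now restrict $\mathcal{G}$ to a general member of $|H|$, which is an elliptic curve.

(ii) The strict transform on the minimal resolution has $\tilde C^2=2p_a(\tilde C)-2+CH\geq-1$. We have $C^2\geq\tilde C^2$, strictly if $C$ meets a singular point. The lines correspond to the $(-1)$-curves, which are finite in number.

(iii) Write $P\equiv_{num}\sum a_iC_i$ with $a_i>0$. Then $\sum a_i\leq1$, so $P^2\geq-\sum a_i^2\geq-1$.

(iv) The curve $C$ is a component of $D$ and $C^2\leq DC\leq-1$. Apply (ii).
\end{proof}

The next lemma is a form of de Franchis' theorem.

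\begin{Lemma}\label{deF}
Let $\pi:Y\to\Sigma$ be a double cover of a del Pezzo surface, with $\pi_*\OO_Y=\OO_\Sigma\oplus\OO(-L)$. Assume that $Y$ is normal with rational singularities and that $h^1(\OO_Y)=1$. Then $\Sigma$ has a base point free pencil of conics $|f|$, and $Y$ is the normalization of $\Sigma\times_{\PP^1}E$ for a double cover $E\to\PP^1$ by an elliptic curve. Let $2m_1,\dots,2m_r$ be the non-reduced fibers among the four over the branch points of $E\to\PP^1$. Then the branch curve of $\pi$ is the sum of the other $4-r$, and
\[
L\equiv 2f-\sum_{j=1}^r m_j,\qquad LH=4-r.
\]
\end{Lemma}
\begin{proof}
The singularities being rational, the Albanese map is a morphism $Y\to E$ with connected fibers onto an elliptic curve. The involution of $\pi$ acts as $-1$ on $H^1(\OO_Y)$, so it induces an involution of $E$ with quotient $\PP^1$. We obtain a morphism $\Sigma\to\PP^1$ with connected fibers $f$, and $Y$ is the normalized fiber product. Since $f^2=0$ and $K_\Sigma f<0$, adjunction gives $Hf=2$. Hence a fiber is either reduced or twice a line. The fiber product is the double cover defined by $2f$ and the sum of the four fibers, and normalizing it gives the remaining statements.
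\end{proof}

\section{The degree of the bicanonical map}\label{degree}
In this section we prove that $d>2$ implies $d=4$ and $n\leq5$.

\subsection{The bicanonical image}
\begin{Notation}\label{notation}
Let $S$ be as in Theorem \ref{main} and assume $d\geq3$. Denote by $X$ the canonical model, by $\Sigma$ the normalization of the bicanonical image, by $\phi:X\to\Sigma$ the induced finite morphism, and by $H$ the hyperplane class on $\Sigma$. Let $\tilde\Sigma$ be the minimal resolution of $\Sigma$, and let $\tilde\phi:\tilde S\to\tilde\Sigma$ be the morphism induced on a suitable blow-up of $S$.
\end{Notation}
We have $2K_X\equiv\phi^*H$ and $h^0(\Sigma,H)=h^0(X,2K_X)=n+1$. The image spans $\PP^n$, so
\begin{equation}\label{deg}
4n=dH^2\geq d(n-1).
\end{equation}

\begin{Lemma}\label{regular}
$q(\tilde\Sigma)=0$.
\end{Lemma}
\begin{proof}
Otherwise $q(\tilde\Sigma)=1$. Let $b:\tilde\Sigma\to E'$ be the Albanese fibration and $a':S\to E'$ the induced morphism. The trace splits $\OO_{\tilde\Sigma}$ off $\tilde\phi_*\OO_{\tilde S}$, so
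\[
a'_*\omega_S^2=b_*\OO(H)\oplus V
\]
for a vector bundle $V$. We have $h^0(V)=0$, because $h^0(H)=h^0(2K_S)$. For all $\eta\in\Pic^0(E')$ we have $H^1(S,2K_S+a'^*\eta)=0$, hence $H^1(V\otimes\eta)=0$. By Atiyah's classification \cite{At}, every indecomposable summand of $V$ has positive degree and so has a section. Thus $V=0$.

Let $G$ be a general fiber of $a'$. All sections of $\omega_G^2$ are then pulled back by a map of degree $d$ onto a fiber of $b$. But $G$ is a disjoint union of smooth curves of genus $\geq2$. So $|2K_G|$ separates its components and has degree at most 2 on each. This contradicts $d\geq3$.
\end{proof}

\begin{Lemma}\label{even}
$d$ is even.
\end{Lemma}
\begin{proof}
Take $\eta$ general as in Proposition \ref{known} (ii), and let $C_\eta\subset\Sigma$ be the image of $N_\eta$. It moves with $\eta$, so it lies neither in the branch locus nor in the image of $Z$. The divisor $2Z+N_\eta+N_{-\eta}$ is bicanonical, hence it is the pull-back of a member of $|H|$. Therefore the only curves of $S$ that can map onto $C_\eta$ are the distinct curves $N_\eta$ and $N_{-\eta}$. If both do, they have the same degree over $C_\eta$ because $K_SN_\eta=K_SN_{-\eta}$, and $d$ is even.

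Suppose instead that for every general $\eta$ only $N_\eta$ maps onto $C_\eta$. Then the strict transform of $N_\eta$ on $\tilde S$ differs from the pull-back of a divisor on $\tilde\Sigma$ by a combination of the finitely many curves contracted by $\tilde S\to\Sigma$. By Lemma \ref{regular} the group $\Pic(\tilde\Sigma)$ is countable. So the class $N_\eta\equiv K_S-Z+\eta$ takes only countably many values, which is absurd.
\end{proof}

\begin{Proposition}\label{image}
We have $d=4$, and $\Sigma$ is a del Pezzo surface of degree $n$ with $H\equiv-K_\Sigma$.
\end{Proposition}
\begin{proof}
By (\ref{deg}) and Lemma \ref{even}, either $d=4$, or $n=3$ and $d=6$.

\begin{Claim}
The case $n=3$, $d=6$ does not occur.
\end{Claim}
\begin{proof}[Proof of the claim]
In this case $\Sigma$ is a quadric. If it is smooth, the pull-back $A$ of a line to $S$ has $A^2=0$ and $K_SA=3$, against the adjunction formula. So $\Sigma$ is a cone. The pull-back $A$ of a line to $X$ satisfies $2A\equiv2K_X$ and $h^0(A)\geq2$. Hence $\epsilon=A-K_X$ has order exactly 2. It defines a connected double cover $W\to X$ which is \'etale in codimension 1.

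The surface $W$ is an irregular canonical model with $K_W^2=6$ and $p_g(W)=1+h^0(A)\geq3$. So $p_g(W)=3$ by Proposition \ref{ineq} (i). By (\ref{RR}), $\chi(\OO_W)=1+\chi(\OO(\epsilon))\leq2$. If $\chi(\OO_W)=2$, then $q(W)=2$, against Proposition \ref{ineq} (ii). Hence $p_g(W)=q(W)=3$, and the minimal resolution of $W$ is the symmetric square $C^{(2)}$ of a curve of genus 3.

The covering involution $\sigma$ acts on the Jacobian of $C$ and preserves the theta divisor $\Theta$, the image of $C^{(2)}$. By Torelli's theorem its linear part is $\pm\iota_*$ for an automorphism $\iota$ of $C$ with $\iota^2=1$. The space of $\sigma$-invariant 1-forms has dimension $q(X)=1$. If $C$ is hyperelliptic, we may take the sign $+$. If not, then every involution of $C$ has an elliptic quotient, and the sign must be $+$. In both cases $C/\iota$ is elliptic. The maps induced by $\sigma$ and $\iota$ differ by a translation preserving $\Theta$, so they coincide. Thus $\sigma$ fixes every point of the elliptic curve $\{x+\iota(x)\}\subset C^{(2)}$. This curve is not contracted in $W$, a contradiction.
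\end{proof}

So $d=4$ and $H^2=n$. Let $C\in|H|$ be a general curve on $\tilde\Sigma$. By Lemma \ref{regular} we have $h^0(C,H)=n=\deg H|_C$. Since $n\geq3$, Clifford's theorem shows that $H|_C$ is non-special, so $g(C)=1$. Using Lemma \ref{regular} again, we see that $K_{\tilde\Sigma}+H$ is effective. It is orthogonal to $H$, so it is supported on the exceptional curves. It meets each of them non-negatively because the resolution is minimal. Hence it is zero.
\end{proof}

\subsection{The direct image of the canonical sheaf}\label{KS}
Fix an isomorphism $\omega_X^2\cong\phi^*\OO(H)$, and let $\FF$ be the kernel of the trace $\phi_*\omega_X\to\omega_\Sigma$. It is reflexive of rank 3. Twisting the trace by $H$ gives a map
\[
\tr:\phi_*\omega_X^3=(\phi_*\omega_X)(H)\longrightarrow\OO_\Sigma .
\]
By duality for finite morphisms, the pairing $(u,v)\mapsto\tr(uv)$ identifies each of $\phi_*\omega_X$ and $\phi_*\omega_X^2$ with the dual of the other. We have
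\[
\phi_*\omega_X=\omega_\Sigma\oplus\FF,\qquad \phi_*\omega_X^2=\OO(H)\oplus\FF^\vee,
\]
and the summands $\FF$ and $\OO(H)$ are the annihilators of each other. Comparing cohomology on $X$ and on $\Sigma$ gives
\begin{equation}\label{coh}
h^0(\FF)=h^1(\FF)=1,\qquad h^2(\FF)=0,\qquad H^i(\FF^\vee)=0\ \text{ for all }i.
\end{equation}
In particular $\det\FF$ has degree 0, by Lemma \ref{dp} (i).

Define a symmetric trilinear form on $\FF$ by $c(u,v,w)=\tr(uvw)$. By what we have just said,
\begin{equation}\label{ann}
c(u,v,\cdot)=0\quad\text{if and only if}\quad uv\in\OO(H).
\end{equation}
Let $s$ generate $H^0(\FF)=H^0(\omega_X)$, and let $\OO(\ell)\subset\FF$ be the saturation of $\OO_\Sigma\cdot s$, where $\ell$ is the zero divisor of $s$ as a section of $\FF$. Let $U\subset\Sigma$ be the open set on which $\Sigma$ is smooth and $\NN=\FF/\OO(\ell)$ is locally free. Its complement is finite.

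Since $s^2\in H^0(2K_X)=H^0(H)$, every local section $u$ of $\OO(\ell)$ has $u^2\in\OO(H)$. By (\ref{ann}), $c(u,u,\cdot)=0$. Therefore $c$ induces a quadratic form
\[
\beta:\operatorname{Sym}^2\NN\to\OO(-\ell).
\]

\begin{Lemma}\label{nondeg}
The form $\beta$ is non-degenerate at every point of $U$.
\end{Lemma}
\begin{proof}
Let $v$ be a rational section of $\FF$ with $c(s,v,\cdot)=0$. By (\ref{ann}), $v/s=sv/s^2$ is a rational function on $\Sigma$, so $v$ is zero in $\NN$. Hence the discriminant of $\beta$ is not identically zero. It is a section of $(\det\NN\otimes\OO(\ell))^{-2}=(\det\FF)^{-2}$, which has degree 0. So it has no zeros on $U$.
\end{proof}

The isotropic lines of $\beta$ form an \'etale double cover of $U$. If this cover is trivial, put $\Sigma'=\Sigma$. Otherwise let $\Sigma'$ be the normalization of $\Sigma$ in it. Write $\nu:\Sigma'\to\Sigma$ for the natural map, and put $U'=\nu^{-1}(U)$ and $H'=\nu^*H$. Then $\Sigma'$ is a del Pezzo surface of degree $n'=n$ or $2n$.

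Let $X'$ be the normalization of $X\times_\Sigma\Sigma'$, with projection $\phi':X'\to\Sigma'$. It is irreducible. Indeed, otherwise $n'=2n$ and $\phi$ factors through $\Sigma'$, so that $h^0(2K_X)\geq h^0(H')=2n+1$. Since $X'\to X$ is \'etale in codimension 1, $X'$ has at most rational double points. Let $\FF'$ be the reflexive pull-back of $\FF$. Over $U'$ the above description of $\phi$ pulls back to $\phi'$.

\begin{Proposition}\label{split}
There is a decomposition $\FF'=\OO(M_1)\oplus\OO(M_2)\oplus\OO(M_3)$ with $M_1=\nu^*\ell$ and $M_1+M_2+M_3\equiv0$. Suitable local generators $u_i$ of the summands satisfy
\begin{equation}\label{equations}
u_1^2=\delta_1,\qquad u_2^2=\delta_2+\alpha_2u_1u_3,\qquad u_3^2=\delta_3+\alpha_3u_1u_2,
\end{equation}
with $\delta_i\in H^0(H'-2M_i)$ and $\alpha_i\in H^0(-3M_i)$. With $L_i=H'+M_i$ we have
\[
\phi'_*\OO_{X'}=\OO_{\Sigma'}\oplus\bigoplus_i\OO(-L_i),
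\]
where $\OO(-L_i)$ is generated by $w_i=u_ju_k$. If $\Sigma'\neq\Sigma$, the covering involution exchanges $M_2$ and $M_3$.
\end{Proposition}
\begin{proof}
All the sheaves involved are reflexive, so it suffices to work over $U'$. Let $u_1$ generate $\OO(M_1)$ locally. Let $v_2,v_3\in\FF'$ lift generators of the two isotropic lines, scaled so that $c(u_1,v_2,v_3)=1$. Put $u_2=v_2+\lambda u_1$ and $u_3=v_3+\mu u_1$. Then
\[
c(u_2,u_2,u_3)=c(v_2,v_2,v_3)+2\lambda,\qquad c(u_2,u_3,u_3)=c(v_2,v_3,v_3)+2\mu .
\]
Exactly one choice of $\lambda,\mu$ makes both values zero. The resulting lines $\OO u_2$ and $\OO u_3$ are independent of all choices, so they glue to summands $\OO(M_2)$ and $\OO(M_3)$.

Up to permutation, the only values of $c$ on this basis which can be non-zero are
\[
c(u_1,u_2,u_3)=1,\qquad \alpha_2=c(u_2,u_2,u_2),\qquad \alpha_3=c(u_3,u_3,u_3).
\]
The first one trivializes $\OO(M_1+M_2+M_3)$. Modulo $\OO(H')$, the products $u_2u_3$, $u_1u_3$, $u_1u_2$ form the basis of $\FF'^\vee$ dual to $u_1,u_2,u_3$. This gives the decomposition of $\phi'_*\OO_{X'}=(\phi'_*\omega_{X'}^2)(-H')$. Finally $u_1^2$, $u_2^2-\alpha_2u_1u_3$ and $u_3^2-\alpha_3u_1u_2$ annihilate $\FF'$, so they lie in $\OO(H')$.
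\end{proof}

Equations (\ref{equations}) have the shape of Catanese's natural deformations of a bidouble cover. We shall see that both $\alpha_i$ vanish.

\subsection{Proof of $n\leq5$}
\begin{Lemma}\label{numbers}
The divisor $\ell$ is a line. After possibly exchanging the indices 2 and 3, we have $h^1(M_2)=1$, $M_2H'=-1$ and $\alpha_3=0$.
\end{Lemma}
\begin{proof}
The decomposition of Proposition \ref{split} descends to $\FF=\OO(\ell)\oplus\NN$. Here $\NN=\OO(M_2)\oplus\OO(M_3)$ if $\Sigma'=\Sigma$. Otherwise $\NN=\nu_*\OO(M_i)$ and $\NN^\vee=\nu_*\OO(-M_i)$ for $i=2,3$. By (\ref{coh}), the divisor $-\ell$ on $\Sigma$ and the divisors $-M_2,-M_3$ on $\Sigma'$ have no cohomology. In particular $\ell\neq0$, and Lemma \ref{dp} (i) gives
\[
0<\ell H=\chi(\OO(\ell))=1-h^1(\ell).
\]
So $\ell$ is a line and $h^1(\ell)=0$. Therefore $h^0(\NN)=h^2(\NN)=0$ and $h^1(\NN)=1$. By Lemma \ref{dp} (i) again, $M_iH'=-h^1(M_i)$ for $i=2,3$.

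\emph{Case A: $\Sigma'=\Sigma$.} We number the summands so that $h^1(M_2)=1$ and $h^1(M_3)=0$. Then $M_2H=-1$ and $M_3H=0$. If $\alpha_3\neq0$, then $3M_3\equiv0$, while $M_3\not\equiv0$. The cyclic triple cover defined by $M_3$ is a del Pezzo surface of degree $3n\geq9$, so it is $\PP^2$. But then $\OO(M_2)$ is a direct summand of the direct image of a line bundle on $\PP^2$. This contradicts $h^1(M_2)=1$.

\emph{Case B: $\Sigma'\neq\Sigma$.} Now $h^1(M_i)=1$ and $M_iH'=-1$ for $i=2,3$. The divisor $P=-M_3$ has degree 1. If $\alpha_3\neq0$, then $P^2\geq-1$ by Lemma \ref{dp} (iii). Since $n'\geq6$, formula (\ref{RR}) gives
\[
0=\chi(\OO(P))\geq1+\tfrac12(P^2+1)-\tfrac23>0,
\]
a contradiction.
\end{proof}

\begin{Proposition}\label{bound}
We have $\Sigma'=\Sigma$ and $n\leq5$. Put $D_i=\{\delta_i=0\}$. There is a base point free pencil of conics $|f|$ on $\Sigma$, with distinct double members $2m_1,\dots,2m_{5-n}$, such that $L_2\equiv2f-\sum m_j$ and $D_1+D_3$ is the sum of $n-1$ distinct reduced members of $|f|$. The Albanese fibration of $S$ has genus 2.
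\end{Proposition}
\begin{proof}
Since $\alpha_3=0$, we have $w_2^2=\delta_1\delta_3$. So $\OO_{\Sigma'}\oplus\OO(-L_2)$ is a subalgebra of $\phi'_*\OO_{X'}$, and it gives a factorization of $\phi'$ into double covers $X'\to Y\to\Sigma'$. The subalgebra is a direct summand, hence it is integrally closed. So $Y$ is the quotient of $X'$ by an involution, and it is normal with rational singularities. The branch curve of $Y\to\Sigma'$ is $D_1+D_3$. By Serre duality,
\[
h^1(\OO_Y)=h^1(-L_2)=h^1(K_{\Sigma'}-M_2)=h^1(M_2)=1 .
\]
Lemma \ref{deF} applies and gives
\[
n'-1=L_2H'=4-r.
\]
Thus $n'\leq5$. As $n\geq3$, we get $\Sigma'=\Sigma$ and $r=5-n$.

A general fiber $F$ of $X\to Y\to E$ is a double cover of a conic. So $2K_XF=\phi^*H\cdot F=4$, and $F$ is connected of genus 2. Hence $X\to E$ is the Albanese fibration.
\end{proof}

This proves the first assertion of Theorem \ref{main}.

\begin{proof}[Proof of Corollary \ref{cor}]
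Since $S$ has no genus 2 fibration, $K_S^2\geq3$ by \cite{Cat1}. Then $d=2$ by Proposition \ref{bound}. If the bicanonical image is rational or ruled, $S$ is the minimal model of a Du Val double plane by \cite{Bor1} (see also \cite[Theorem 7]{BCP}). Otherwise the image is birational to a $K3$ surface by \cite[Theorem 1]{Ri1}, because in every other case of that theorem the Albanese fibration has genus 2.
\end{proof}

\section{The case when $d=4$}\label{deq4}
We now complete the proof of Theorem \ref{main}.

\subsection{The cover is Galois}
\begin{Lemma}\label{residual}
Let $\Sigma$ be a del Pezzo surface of degree $n\in\{3,4,5\}$. Let $|f|$ be a base point free pencil of conics with distinct double members $2m_1,\dots,2m_{5-n}$.
\begin{enumerate}
\item[(i)] If $n=3$, then $H-f\equiv\lambda$ for a line $\lambda$ with $\lambda^2=-1$.
\item[(ii)] If $n=4$, then $|H-f|$ is a base point free pencil of conics.
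\item[(iii)] The divisor $P=H-2f+\sum m_j$ satisfies $h^0(3P)=0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The Cartier divisor $H-f$ has degree $n-2$ and square $n-4$. A conic spans a plane, so $h^0(H-f)\geq n-2$. This proves (i). For $n=4$, since lines do not move, $|H-f|$ has no fixed part and its general member is irreducible. Its square is 0, so (ii) follows.

For (iii), we have $P\equiv_{num}H-\frac{n-1}{2}f$, so $PH=1$ and $P^2=2-n$. If $n\geq4$ we conclude by Lemma \ref{dp} (iii). If $n=3$, then $P\equiv\lambda+\epsilon$ with $\epsilon=m_1-m_2$. The class $\epsilon$ has order exactly 2, because $m_1$ does not move. An effective divisor numerically equivalent to $3\lambda$ is equal to $3\lambda$, since $\lambda^2<0$. So $h^0(3P)>0$ would give $3\epsilon\equiv0$, which is false.
\end{proof}

In the situation of Proposition \ref{bound} we have $-M_2\equiv P$, hence $\alpha_2=0$. So $u_i^2=\delta_i$ for all $i$, and therefore $w_i^2=\delta_j\delta_k$ and $w_jw_k=\delta_iw_i$. This says that $\phi$ is the bidouble cover with building data $D_i,L_i$. The sum $D_1+D_2+D_3$ is reduced because $X$ is normal. The classes $L_i$ are those of Theorem \ref{main}, and
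\begin{equation}\label{classes}
D_1\equiv H-2\ell,\qquad D_1+D_3\equiv(n-1)f,\qquad D_2\equiv3H-(n-1)f .
\end{equation}
The curve $D_1$ has degree $n-2$ and lies in reduced fibers of $|f|$. From $D_1f=0$ we get $\ell f=1$. It remains to find $\Sigma$.

\subsection{Case $I$: $n\neq4$, or $n=4$ and $D_1$ is not a fiber.}
On the minimal resolution $\tilde\Sigma$, all $(-2)$-curves lie in fibers of $|f|$. The strict transform $\tilde\ell$ is a $(-1)$-curve and a section. Since $K_{\tilde\Sigma}^2=n$,
\begin{equation}\label{count}
\sum_{\text{fibers on }\tilde\Sigma}(\text{number of components}-1)=8-n .
\end{equation}

\begin{Claim}
The ruling of $\tilde\Sigma$ has exactly three singular fibers. Of these, $5-n$ are chains of type $(-2,-1,-2)$ lying over the lines $m_j$. The other $n-2$ are pairs of $(-1)$-curves. In each pair, the curve meeting $\tilde\ell$ belongs to $D_1$, and these curves make up $D_1$.
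\end{Claim}
\begin{proof}[Proof of the claim]
First let $n=3$ or $4$. Then $D_1$ consists of $n-2$ lines lying in different reducible fibers, and each of these fibers contributes at least 1 to (\ref{count}). Each $2m_j$ contributes at least 2, with equality only for a chain $(-2,-1,-2)$. Since $(n-2)+2(5-n)=8-n$, equality holds throughout and there is no other singular fiber. A component $C$ of $D_1$ satisfies $-1=C^2=D_1C=1-2\ell C$, so it meets $\ell$.

Now let $n=5$. By (\ref{classes}) we have $D_2\ell=-1$, so $\ell$ lies in the smooth locus by Lemma \ref{dp} (iv). In a singular fiber, the component meeting $\tilde\ell$ is therefore a $(-1)$-curve. Its image $C$ satisfies $D_1C=1-2=-1$. By the same lemma, $C\subset D_1$ and $C$ lies in the smooth locus. So $C$ meets another $(-1)$-curve of the fiber, and the two form the whole fiber. By (\ref{count}) there are three such fibers, and $D_1$ has degree 3.
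\end{proof}

Contract in each fiber the components which do not meet $\tilde\ell$, and then contract $\tilde\ell$. We reach $\PP^2$. The centers of the blow-ups are $p_0$, points $p_1,p_2,p_3$ on distinct lines $T_i$ through $p_0$, and the points infinitely near to $p_j$ on $T_j$ for $j\leq5-n$. The points $p_1,p_2,p_3$ are not collinear, since a line through them would give a $(-2)$-curve not contained in a fiber. The divisor $D_1+D_3$ consists of the $n-2$ reducible fibers and one more reduced fiber $T$, which must be smooth. This is type $(I_n)$.

\subsection{Case $II$: $n=4$ and $D_1$ is a fiber.}
Here $f'=H-f\equiv2\ell$. By Lemma \ref{residual} (ii), the pencils $|f|$ and $|f'|$ give a morphism $\Sigma\to\PP^1\times\PP^1$. It is finite of degree 2, because $f+f'=H$ is ample and $ff'=2$. Since $K_\Sigma\equiv-f-f'$, its branch curve is a reduced curve of bidegree $(2,2)$. This curve contains the images of $m_1$ and $\ell$, which belong to different rulings. Finally $D_3\equiv2f$ by (\ref{classes}). This is type $(II)$.

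\subsection{The converse}
Take data of type $(I_n)$ or $(II)$. In type $(I_n)$ the surface $\Sigma$ is the smooth quintic del Pezzo surface, a quartic with two nodes, or Cayley's cubic with four nodes. The nodes lie on the lines $m_j$. In type $(II)$ the branch curve has only nodes or an ordinary triple point, so $\Sigma$ is a quartic del Pezzo surface.

Relations (\ref{classes}) hold in all cases. For type $(I_n)$ the first of them comes from the cubic $T_1+T_2+T_3$. Put $M_i=L_i-H$. Then $\sum M_i\equiv0$ and $D_i\equiv H-2M_i$, so $D_i,L_i$ are building data. Let $\phi:X\to\Sigma$ be the cover, and assume that $X$ has at most rational double points. It is connected because the $L_i$ have positive degree. By (\ref{tool}), $2K_X\equiv\phi^*H$. So $X$ is a canonical model with $K_X^2=n$, and
\[
p_g(X)=\sum_ih^0(M_i),\qquad h^0(2K_X)=n+1+\sum_ih^0(-M_i).
\]
We have $h^0(M_1)=1$ and $h^0(-M_1)=0$, as $M_1=\ell$ is a line. The divisor $M_2$ has degree $-1$, so $h^0(M_2)=0$, and $h^0(-M_2)=0$ by Lemma \ref{residual} (iii). The divisor $M_3$ has degree 0 and $M_3f=1$, so $h^0(\pm M_3)=0$.

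Hence $p_g(X)=1$ and $h^0(2K_X)=n+1$. It follows that $\chi(\OO_X)=1$, that $q(X)=1$, and that $\phi$ is the bicanonical map. Theorem \ref{main} is proved.

\section{The existence and moduli of the surfaces of types $(I_n)$ and $(II)$}\label{exist}
This section proves Theorem \ref{moduli}. Note first that a surface with $d=4$ determines its building data. Indeed $\phi$ is the bicanonical map, and $M_1,M_2,M_3$ are distinguished by their degrees $1,-1,0$.

\subsection{Type $(I_n)$}\label{typeI}
The surface $\Sigma$ is fixed, and we describe $|D_2|$.

For $n=5$, the line $\ell$ and the strict transforms $\ell_{12},\ell_{13},\ell_{23}$ of the lines $p_ip_j$ each have intersection $-1$ with $D_2$. Hence
\[
D_2=\ell+\ell_{12}+\ell_{13}+\ell_{23}+Q,
\]
where $Q$ varies in the base point free net of conics through $p_1,p_2,p_3$. The four lines are disjoint sections of $|f|$, and they have intersection 0 with $Q$.

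For $n=4$, $D_2$ is a sum of three members of the base point free pencil $|H-f|$.

For $n=3$ we have $D_2\equiv H+2\lambda$, so $D_2=\lambda+Q$ with $Q\in|H+\lambda|$. This last system is the pull-back of the anticanonical system of the quartic del Pezzo surface obtained by contracting $\lambda$. It is base point free of dimension 4. The map $\lambda\to\PP^1$ given by $|f|$ has degree 2 and ramifies over $2m_1$ and $2m_2$. Thus $\lambda$ is transversal to all the other fibers.

In each case Bertini's theorem shows that for general $T$ and $D_2$ the $D_i$ are smooth and their sum has normal crossings and avoids the nodes. So the surfaces exist. Having at most rational double points is an open condition in flat families. Hence the surfaces are parametrized by a non-empty open subset of $|f|\times|D_2|$, which has dimension $1+(7-n)$. An automorphism of $\Sigma$ preserving $\ell$ and $|f|$ comes from a projectivity permuting $p_0,\dots,p_3$, so there are only finitely many. The image in the moduli space is therefore irreducible and unirational of dimension $8-n$.

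\subsection{Type $(II)$}
Here $D_1,D_3$ are given by forms $\delta_1(x),\delta_3(x)$ of degrees 1 and 2. Since $D_2\equiv3(H-f)$, it is given by a form $\delta_2(y)$ of degree 3. For general choices, the $D_i$ are smooth with normal crossing sum and avoid the nodes of $\Sigma$. So the surfaces exist.

For any surface of type $(II)$, the form $x_0y_0\gamma\delta_1\delta_2\delta_3$ is square free, because $D_1+D_2+D_3$ is reduced. The surface $X$ is the normal $\mathbb{Z}_2^3$-cover of $\PP^1\times\PP^1$ obtained by extracting the square roots of
\[
x_0y_0\gamma,\qquad x_0\delta_1\delta_3,\qquad y_0\delta_2\delta_3 .
\]
These covers form a flat family (cf. \cite{Par1}). So the surfaces are parametrized by a non-empty open subset of $\PP^3\times\PP^1\times\PP^3\times\PP^2$, the space of the divisors of $\gamma,\delta_1,\delta_2,\delta_3$. The isomorphism classes are the orbits of the 4-dimensional subgroup of $PGL_2\times PGL_2$ preserving $\{x_0=0\}$ and $\{y_0=0\}$, and the stabilizers are finite. The image in the moduli space is irreducible and unirational of dimension $9-4=5$.

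\begin{Lemma}\label{distinct}
A surface of type $(I_4)$ is not deformation equivalent to a surface of type $(II)$.
\end{Lemma}
\begin{proof}
The bundle $a_*\omega_S$ is semipositive of rank 2 and degree 1. It is decomposable exactly when it has a line subbundle of degree 1, that is, when the canonical curve contains an Albanese fiber. The canonical curve of $X$ is $\frac12\phi^*(D_1+2\ell)$. In type $(II)$ it contains the Albanese fiber $\frac12\phi^*D_1$. In type $(I_4)$ its image contains no member of $|f|$. Now apply Proposition \ref{known} (iii).
\end{proof}

\subsection{Deformations}
It remains to show that, for each $n$, the locus $\{d=4\}$ is closed and open in the moduli space. It is constructible by the above, so both properties can be tested on a family $\mathcal{X}\to\Delta$ of canonical models over a disc. We shrink $\Delta$ whenever necessary.

The bicanonical maps fit into a finite morphism $\mathcal{X}\to\PP^n\times\Delta$. The direct image of the cycle $[X_0]$ is a specialization of the direct images of the $[X_t]$. So $d(X_0)$ is a multiple of $d(X_t)$ for general $t$. By Theorem \ref{main}, the locus $\{d=4\}$ is closed.

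For $n=3$ this locus is closed and irreducible of dimension 5. So it is a connected component by Proposition \ref{known} (iv). The following proposition therefore finishes the proof of Theorem \ref{moduli}. For $n=5$ it also recovers the result of \cite{Li}.

\begin{Proposition}
If $n=4$ or $5$ and $d(X_0)=4$, then $d(X_t)=4$ for small $t$.
\end{Proposition}
\begin{proof}
The Albanese maps $a_t:X_t\to E_t$ form a family of genus 2 fibrations. Their hyperelliptic involutions give an involution $\sigma$ of the relative canonical model $\mathcal{X}$. Let $\mathcal{Y}=\mathcal{X}/\sigma$, with branch divisor $\mathcal{B}$. The fibers $Y_t$ are Gorenstein by Proposition \ref{genus2}, hence so is $\mathcal{Y}$. The involution acts trivially on the fibers of $\omega_{\mathcal{X}}^2$ at its fixed points, so this bundle descends to $\mathcal{Y}$. Thus $2K_{\mathcal{Y}}+\mathcal{B}$ is Cartier, and so is $\mathcal{B}$.

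At a general point of a fixed curve in $X_t$, the fixed locus of $\sigma$ is smooth over $\Delta$. So $\mathcal{B}$ restricts to the branch curve $B_t$ on each $Y_t$. In particular, a decomposition of $B_0$ into disjoint curves extends to a decomposition of $\mathcal{B}$ into disjoint Cartier divisors. On the central fiber we have the double cover $\pi:Y_0\to\Sigma$ of Proposition \ref{bound}, and $B_0=\pi^*D_2$. Write $\xi=2K_{Y_t}+B_t$. By Theorem \ref{main} it is enough to show $d(X_t)>2$.

\emph{The case $n=4$.} The curve $D_2$ is a sum of three disjoint members of $|H-f|$. Hence $B_t=G_1+G_2+G_3$, where the $G_i$ are disjoint and finite of degree 2 over $E_t$. The class $G_1-G_2$ is trivial for $t=0$, so it is the pull-back of an element $\eta_t\in\Pic^0(E_t)$ depending continuously on $t$. It is trivial on $G_3$, and taking norms gives $2\eta_t=0$. So $\eta_t=0$. By symmetry $G_1\equiv G_2\equiv G_3$.

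The pencil spanned by $G_1,G_2$ gives a morphism $Y_t\to E_t\times\PP^1$ of degree 2. It is finite, because $G_1$ plus twice a fiber over $E_t$ is ample for $t=0$, hence for small $t$. The fibers of $Y_t\to E_t$ are conics. So this double cover has an equation
\[
w^2=b,\qquad b\in H^0(N^2)\otimes H^0(\OO_{\PP^1}(2)),
\]
for a line bundle $N$ on $E_t$. Then $\xi$ is the pull-back of $N^2\boxtimes\OO(1)$, and $\xi^2=8$ gives $\deg N=1$. If $z$ generates $H^0(N)$, we obtain
\[
H^0(2K_{X_t})=\big(H^0(N^2)\otimes H^0(\OO_{\PP^1}(1))\big)\oplus\mathbb{C}\,wz .
\]
The first summand defines a map $X_t\to\PP^1\times\PP^1$ of degree 8, and $(wz)^2=bz^2$ is a quadratic form in its elements. Hence $d(X_t)\geq4$.

\emph{The case $n=5$.} The four lines found in Section \ref{typeI} are connected components of $D_2$. They give four disjoint sections $\Gamma_1,\dots,\Gamma_4$ of $Y_t\to E_t$, each a connected component of $B_t$. The bundles $N_i=\xi|_{\Gamma_i}$ have degree 2, and $V=a_{t*}\omega_{X_t}^2$ has rank 3 and degree 6.

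No three points of a smooth conic are collinear. So the restriction $V\to N_1\oplus N_2\oplus N_3$ is injective, and it is an isomorphism by comparison of degrees. For the same reason $V\to N_4$ is non-zero on each summand. Hence all the $N_i$ are isomorphic to one bundle $N$. It follows that $\PP(V)=E_t\times\PP^2$, that $\xi$ is the restriction of $N\boxtimes\OO(1)$, and that the $\Gamma_i$ are constant sections.

Let $N'\boxtimes\OO(2)$ be the class of $Y_t$. By adjunction $K_{Y_t}|_{\Gamma_1}=N'$. Since $\Gamma_1$ is elliptic, $(K_{Y_t}+\Gamma_1)|_{\Gamma_1}$ is trivial. Therefore
\[
N=(2K_{Y_t}+\Gamma_1)|_{\Gamma_1}=N'.
\]
So $Y_t$ is the inverse image of a surface under the double cover $E_t\times\PP^2\to\PP^1\times\PP^2$ given by $|N|$. The system $|\xi|$ is pulled back from $\PP^1\times\PP^2$, and again $d(X_t)\geq4$.
\end{proof}

\end{document}
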